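# Existence, multiplicity and concentration of solutions for biharmonic and polyharmonic equations at general critical sets of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\epsilon^{2m}(-\Delta)^m u+V(x)u=f(u)$ in $\mathbb R^N$, $N>2m$, where $f$ is merely continuous and satisfies the Berestycki–Lions conditions. For all small $\epsilon$ we find solutions with one peak near each of finitely many prescribed, topologically nontrivial critical sets of $V$. Local minima, local maxima and saddle points are allowed, and the number of solutions is bounded below by a relative cup-length. No maximum principle, monotonicity of $f(s)/s$ or nondegeneracy of the limit problem is used.

## 1. Introduction

Much is known about the concentration, as $\epsilon\to0$, of solutions of the Schrödinger equation
$$-\epsilon^2\Delta u+V(x)u=f(u)\quad\text{in }\mathbb R^N. \tag{1.1}$$
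When the limit problem has a nondegenerate ground state, the reduction method of Floer and Weinstein [15] applies. In this way Li [16] reached critical sets of $V$ with nonzero Brouwer degree. The variational approach of Rabinowitz [22] needs no nondegeneracy. Del Pino and Felmer localized it at potential wells [12] and at min-max critical points [13], under structural conditions on $f$.

For the general nonlinearities of Berestycki and Lions [2], Byeon and Jeanjean [4,5] found solutions with peaks at one or several wells. Cingolani, Jeanjean and Tanaka [9] counted the solutions at a well by its cup-length. Maxima and certain saddle points were treated by d'Avenia, Pomponio and Ruiz [11] without monotonicity, and by Byeon and Tanaka [6,7] for Berestycki–Lions nonlinearities of class $C^1$. Continuous nonlinearities are allowed in the work of Cingolani and Tanaka [10] and, at local maxima, of Zhang [25].

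The fourth order theory is less developed. Pimenta and Soares [20] (see also [21]) considered $\epsilon^4\Delta^2u+V(x)u=f(u)$, $N\ge5$, assuming that
$$0<V(x_0)=\inf_{\mathbb R^N}V<\inf_{\partial\Omega}V \tag{1.2}$$
for a point $x_0$ of a bounded domain $\Omega$. For a subcritical, superlinear $f\in C^1$ with $f(s)/|s|$ increasing, they obtained one concentrating solution along subsequences $\epsilon_n\to0$. Figueiredo and Pimenta [14] related the number of solutions to the topology of the minimum set of $V$, also for critical growth. For operators of higher order, we know of results under Berestycki–Lions conditions only for autonomous equations [8,19], and of no concentration result at maxima or saddle points of $V$.

Here we study
$$\epsilon^{2m}(-\Delta)^mu+V(x)u=f(u)\quad\text{in }\mathbb R^N,\qquad u\in H^m(\mathbb R^N), \tag{1.3}$$
where $m\ge1$ is an integer and $N>2m$. The biharmonic case is $m=2$.

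A nonempty compact set $K$ on which $V$ equals a constant $c$ is called *admissible* if one of the following holds:

(a) $V>c$ in $\Lambda\setminus K$ for some neighborhood $\Lambda$ of $K$;

(b) $V$ is $C^1$ near $K$, $\nabla V=0$ on $K$, and $K$ has arbitrarily small open neighborhoods $O$ with $\nabla V\ne0$ on $\partial O$.

Write $X^t=\{y\in X: V(y)<t\}$. We use singular homology and cohomology over a fixed field. Let $\Lambda$ be an open neighborhood of $K$. A class in $H^*(\Lambda,\Lambda^c)$ is *essential* if, for every open $O$ with $K\subset O\subset\Lambda$, there is $\tau>0$ such that its restriction to $(O^{c+\eta},O^{c-\tau})$ is nonzero for all $\eta>0$. Let $\ell(K)$ be the largest $\ell$ such that, for some $\Lambda$, there is an essential product
$$\alpha\smile\omega_1\smile\dots\smile\omega_{\ell-1},\qquad \alpha\in H^*(\Lambda,\Lambda^c),\quad \omega_j\in H^{*}(\Lambda),\quad\deg\omega_j>0.$$
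Set $\ell(K)=0$ if there is no essential class.

With $2_*=2N/(N-2m)$ and $F(s)=\int_0^sf$, our assumptions are:

$(V_1)$ $V\in C^0(\mathbb R^N)\cap L^\infty(\mathbb R^N)$ and $\inf V>0$.

$(V_2)$ $K_1,\dots,K_k$ are disjoint admissible sets, with $V=c_i$ on $K_i$ and $\ell(K_i)\ge1$.

$(f_1)$ $f\in C^0(\mathbb R)$ and $f(s)=o(|s|)$ as $s\to0$.

$(f_2)$ $f(s)=o(|s|^{2_*-1})$ as $|s|\to\infty$.

$(f_3)$ $\max_i c_i<\lambda^*:=\sup_{s\ne0}2F(s)/s^2$.

**Theorem 1.1.** *Assume $(V_1)$, $(V_2)$ and $(f_1)$–$(f_3)$. There are $\epsilon_0,r_0,C,\kappa>0$ such that, for every $\epsilon\in(0,\epsilon_0)$, problem (1.3) has at least*
$$\ell=1+\sum_{i=1}^k\big(\ell(K_i)-1\big)$$
*distinct nontrivial solutions with the following properties. Let $u_\epsilon$ be any of them, and let $x^i_\epsilon$ be a maximum point of $|u_\epsilon|$ in $\{\operatorname{dist}(\cdot,K_i)\le r_0\}$. Then:*

(i) *$\operatorname{dist}(x_\epsilon^i,K_i)\to0$ as $\epsilon\to0$;*

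(ii) *$|u_\epsilon(x)|\le C\exp\big(-\kappa\min_i|x-x^i_\epsilon|/\epsilon\big)$ in $\mathbb R^N$;*

(iii) *every sequence $\epsilon\to0$ has a subsequence along which $u_\epsilon(\epsilon\,\cdot)-\sum_iU_i(\cdot-x^i_\epsilon/\epsilon)\to0$ in $H^m(\mathbb R^N)$, where $U_i$ is a least energy solution of $(-\Delta)^mU+c_iU=f(U)$.*

The next result shows the scope of $(V_2)$. In it, $\Omega$ is bounded and open, and $\operatorname{cupl}(K)$ is the largest number of Čech cohomology classes of positive degree on $K$ with nonzero product.

**Proposition 1.2.**

(i) *If $c=\inf_\Omega V<\min_{\partial\Omega}V$, then $K=\{y\in\Omega:V(y)=c\}$ is admissible and $\ell(K)\ge1+\operatorname{cupl}(K)$.*

(ii) *If $K$ satisfies (b) and $V<c$ in $\Lambda\setminus K$ for a neighborhood $\Lambda$, then $\ell(K)\ge1$. If $K$ is also a closed smooth submanifold, then $\ell(K)\ge1+\operatorname{cupl}(K)$ over $\mathbb Z_2$.*

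(iii) *Let $K=\{x_0\}$ satisfy (b) and let $\mathbb R^N=Y_-\oplus Y_+$. If $V(x_0+y)<c$ for small $y\in Y_-\setminus\{0\}$ and $V(x_0+y)\ge c$ for small $y\in Y_+$, then $\ell(K)\ge1$.*

(iv) *If $V$ is $C^N$ near $\overline\Omega$, $\nabla V\neq0$ on $\partial\Omega$ and $\deg(\nabla V,\Omega,0)\ne0$, then $\Omega$ contains an admissible set $K$ with $\ell(K)\geq1$.*

By (i), the case $m=2$, $k=1$ contains the main theorem of [20], and the minimum in (1.2) need no longer be global. By (iv), for smooth $V$ a nonzero degree suffices, with no nondegeneracy of the limit problem. To our knowledge, this consequence and the multi-peak cup-length estimate at general critical sets are new for such $f$ even when $m=1$. We do not treat critical growth, unbounded potentials, $N\le2m$ or clustering peaks, which some of the works above allow.

By the Pohozaev identity, $(f_3)$ is necessary for the profiles $U_i$ to exist. The condition $\ell(K_i)\geq1$ cannot be dropped either. For $V=N+1+\sum_j\tanh(x_j^3)$ the origin is admissible, but multiplying (1.3) by $\partial_1u$ gives $\int\partial_1V\,u^2=0$, so $u=0$.

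The main difficulty is that, near a saddle point, the gradient flow of the energy may carry a peak away at a very small cost. We replace the norm of the gradient by its distance to a small convex set of Lagrange multiplier terms attached to the positions of the peaks. The zeros of this slope solve an elliptic equation, and a balance law shows that their multipliers vanish. Convex duality then gives a single descent flow along which the escape of any peak costs a fixed amount of energy. No penalization, translation flow or tail-minimizing operator is needed.

Several ingredients are borrowed. Working near the compact set of ground states comes from [4], and the barycenters from [6,10,25]. Identifying a multiplier with $\nabla V$ by testing with derivatives of the solution follows [11,13]. Pairing a barycenter with a dilation parameter to estimate a relative cup-length comes from [9].

Section 2 treats the limit problem, the barycenters and compactness. Section 3 proves uniform decay and the balance law. Theorem 1.1 is proved in Section 4 and Proposition 1.2 in Section 5.

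## 2. Preliminary results

After the change of variables $x\mapsto\epsilon x$, problem (1.3) becomes
$$(-\Delta)^mu+V(\epsilon x)u=f(u),\qquad u\in H:=H^m(\mathbb R^N). \tag{2.1}$$
Let $\|\cdot\|$ denote the norm of $H$ or of its dual, and $|\cdot|_q$ that of $L^q$. Put
$$T(u)=\int|\nabla^mu|^2,\qquad Q_\epsilon(u,v)=\int\nabla^mu\cdot\nabla^mv+V(\epsilon x)uv,\qquad Q_\epsilon(u)=Q_\epsilon(u,u).$$
Then $Q_\epsilon(u)\ge\nu\|u\|^2$ with $\nu>0$ independent of $\epsilon$. For each $\tau>0$,
$$|f(s)|\le\tau|s|+C_\tau|s|^{2_*-1}\quad\text{and}\quad|f(s)|\le C_\tau|s|+\tau|s|^{2_*-1}. \tag{2.2}$$
The solutions of (2.1) are the critical points of the $C^1$ functional $I_\epsilon(u)=\frac12Q_\epsilon(u)-\int F(u)$.

If $|\chi|\le1$ and $|\nabla^j\chi|\le t\le1$ for $1\le j\le m$, the Leibniz rule shows that both $Q_\epsilon(\chi u)$ and $Q_\epsilon(u,\chi^2u)$ equal
$$\int\chi^2\big(|\nabla^mu|^2+V(\epsilon x)u^2\big)+O(t)\|u\|^2. \tag{2.3}$$

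We begin with regularity, by an argument of Brezis–Kato type as in [24].

**Lemma 2.1.** *Let $u\in H$ solve $(-\Delta)^mu+a(x)u=f(u)$, with $|a|_\infty+\|u\|\le L$. Then $u\in H^{2m}\cap C^{2m-1}$ and*
$$\sum_{j\le2m-1}|\nabla^ju(x)|\le C(L)\|u\|_{L^2(B_1(x))}\quad\text{for all }x.$$

**Proof.** The operator $\mathcal G=((-\Delta)^m+1)^{-1}$ is bounded from $L^q$ to $W^{2m,q}$ for $1<q<\infty$, by Mikhlin's theorem. By (2.2) we can write
$$u=\mathcal G(a_1u)+\mathcal G(a_2u),\qquad |a_1|\le C_\tau+L+1,\quad |a_2|\le\tau|u|^{2_*-2}.$$
Thus $|a_2|_{N/2m}\le C\tau$. By the Hölder and Sobolev inequalities, $v\mapsto\mathcal G(a_2v)$ has norm at most $C_q\tau$ on $L^q$ for $2_*\le q<\infty$.

Suppose that $u$ is bounded in $L^s$ for some $s\ge2_*$, and let $s<q<\infty$ with $1/s-1/q\le2m/N$. Then $\mathcal G(a_1u)$ is bounded in $L^{2_*}\cap L^q$. For small $\tau$, the map $v\mapsto\mathcal G(a_1u)+\mathcal G(a_2v)$ is a contraction both in $L^{2_*}$ and in $L^{2_*}\cap L^q$. Its fixed point $u$ is therefore bounded in $L^q$.

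By iteration, $u$ and $f(u)$ are bounded in every $L^q$, $2\le q<\infty$. So $u$ is bounded in every such $W^{2m,q}$ and in $L^\infty$. Now $|(-\Delta)^mu|\le C|u|$, and the interior $L^q$ estimates [1], applied on finitely many nested balls, give the inequality. □

For $0<\lambda<\lambda^*$ consider the limit problem
$$(-\Delta)^mu+\lambda u=f(u),\qquad u\in H. \tag{2.4}$$
Its energy is $J_\lambda=\frac12T-G_\lambda$, where $G_\lambda(u)=\int\big(F(u)-\frac\lambda2u^2\big)$. Ground states are known to exist [2,8,19]. We include a proof because we also need their compactness.

**Lemma 2.2.** *The least energy $E_\lambda$ of nontrivial solutions of (2.4) is positive, attained, and strictly increasing in $\lambda$. The set of ground states is compact in $H$ up to translations. Moreover, with $T_\lambda=NE_\lambda/m$:*

(i) *$J_\lambda(u)\ge E_\lambda$ whenever $T(u)=T_\lambda$;*

(ii) *each ground state $U$ satisfies $T(U)=T_\lambda$ and $J_\lambda(U(\cdot/t))<E_\lambda$ for $t\neq1$.*

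**Proof.** Let $\theta=2_*/2$ and $M_\lambda=\sup\{G_\lambda(u):T(u)=1\}$. The dilation $u(\cdot/t)$ multiplies $T$ by $t^{N-2m}$ and $G_\lambda$ by $t^N$, so $G_\lambda\le M_\lambda T^\theta$. By (2.2),
$$G_\lambda(u)\le C\,T(u)^\theta-\tfrac\lambda4|u|_2^2, \tag{2.5}$$
so $M_\lambda<\infty$. Choose $s_0$ with $F(s_0)>\lambda s_0^2/2$. A function equal to $s_0$ on a large ball, and cut off in a shell of width one, shows that $M_\lambda>0$.

Let $h(t)=t/2-M_\lambda t^\theta$. For now, define $T_\lambda$ as the unique maximum point of $h$ on $(0,\infty)$, given by $2_*M_\lambda T_\lambda^{\theta-1}=1$, and set $E_\lambda=h(T_\lambda)=\frac mNT_\lambda$. Since $J_\lambda\ge h\circ T$, (i) holds.

Let $u\ne0$ solve (2.4). By Lemma 2.1, $u\in H^{m+1}$. Test the equation with $\chi(x/L)\,x\cdot\nabla u$, where $\chi$ is a cut-off function, and let $L\to\infty$. Since $\nabla^m(x\cdot\nabla u)=(x\cdot\nabla+m)\nabla^mu$, we obtain the Pohozaev identity $T(u)=2_*G_\lambda(u)$. Hence $T(u)\ge T_\lambda$ and $J_\lambda(u)=\frac mNT(u)\ge E_\lambda$, with equality exactly when
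$$T(u)=T_\lambda,\qquad G_\lambda(u)=M_\lambda T_\lambda^\theta. \tag{2.6}$$
Conversely, a function satisfying (2.6) minimizes $M_\lambda T^\theta-G_\lambda$, and so solves (2.4). It also satisfies $J_\lambda(u(\cdot/t))=h(t^{N-2m}T_\lambda)$, which gives (ii).

Now let $T(u_n)=T_\lambda$ and $G_\lambda(u_n)\to M_\lambda T_\lambda^\theta$. The sequence is bounded by (2.5), and $\int F(u_n)\not\to0$. For $2<q<2N/(N-2)$ we have $|F(s)|\le\tau(s^2+|s|^{2_*})+C_\tau|s|^q$. So Lions' lemma [17, Lemma I.1] gives, after translations and along a subsequence, $u_n\rightharpoonup u\ne0$. By the Brezis–Lieb lemma [3],
$$G_\lambda(u_n)=G_\lambda(u)+G_\lambda(u_n-u)+o(1).$$
Therefore $T_\lambda^\theta\le T(u)^\theta+(T_\lambda-T(u))^\theta$. As $\theta>1$, this forces $T(u)=T_\lambda$, so $T(u_n-u)\to0$. Also $\liminf G_\lambda(u_n-u)\ge0$, and (2.5) gives $u_n\to u$ in $H$. This proves existence and compactness.

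Finally, $M_\lambda$ is attained, so it is strictly decreasing in $\lambda$. Hence $E_\lambda$ is strictly increasing. □

Set $E=\sum_iE_{c_i}$ and $B_r(K)=\{\operatorname{dist}(\cdot,K)<r\}$. Choose disjoint open neighborhoods $\Lambda_i$ of the $K_i$ that realize $\ell(K_i)$. We may shrink them so that $V<\lambda^*$ in $\Lambda_i$, and so that $V>c_i$ in $\Lambda_i\setminus K_i$ in case (a) and $V\in C^1(\Lambda_i)$ in case (b). Fix $r_0$ with $B_{3r_0}(K_i)\subset\Lambda_i$. Approximation by compactly supported functions shows that, as $\epsilon\to0$,
$$I_\epsilon\Big(\sum_iW_i(\cdot-x_i/\epsilon)\Big)=\sum_iJ_{V(x_i)}(W_i)+o(1), \tag{2.7}$$
uniformly for $x_i\in B_{r_0}(K_i)$ and $W_i$ in compact subsets of $H$.

Put $\mu_u(z)=\int_{B_1(z)}u^2$. Let $S_i$ be the set of ground states $U$ for $\lambda=c_i$ such that $\mu_U$ is maximal at $0$. This normalization keeps the translations in Lemma 2.2 bounded, so $S_i$ is compact. Define
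$$Z_\epsilon=\Big\{\sum_iU_i(\cdot-z_i):U_i\in S_i,\ \epsilon z_i\in B_{r_0}(K_i)\Big\},\quad d_\epsilon=\operatorname{dist}(\cdot,Z_\epsilon),\quad\mathcal U_\epsilon=\{d_\epsilon<\delta_0\}.$$
If $\|u-\sum_iU_i(\cdot-z_i)\|<\delta_0$ for an element of $Z_\epsilon$, we call $z_1,\dots,z_k$ *centers* of $u$ and write $D_L=\mathbb R^N\setminus\bigcup_iB_L(z_i)$.

Fix $b>0$ with $\mu_U(0)\ge16b^2$ on $\bigcup_iS_i$. Let $\Phi(s)=\sup_{0<|t|\le|s|}|f(t)/t|$ and $\Phi(0)=0$, so that $\Phi(s)\le\nu/8+C|s|^{2_*-2}$. By compactness of the $S_i$, we can fix $\delta_0,r_1$ small and $R$ large so that, for small $\epsilon$, every $u\in\mathcal U_\epsilon$ satisfies
$$\|u\|_{L^2(D_{R-1})}\le b,\qquad\mu_u\ge4b^2\ \text{ on each }B_{r_1}(z_i), \tag{2.8}$$
$$\int_{D_R}\Phi(u)v^2\le\tfrac14Q_\epsilon(v)\quad\text{for all }v\in H. \tag{2.9}$$
For (2.9) we use Hölder's inequality and the smallness of $\|u\|_{L^{2_*}(D_R)}$. From now on $\epsilon$ is small, and constants $C$ do not depend on $\epsilon$ or on $u\in\mathcal U_\epsilon$.

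Take a smooth $\psi:\mathbb R\to[0,1]$ with $\psi=0$ on $(-\infty,2b^2]$ and $\psi=1$ on $[4b^2,\infty)$. Define the barycenters
$$\beta_i(u)=\frac{\int z\,\psi(\mu_u(z))\,dz}{\int\psi(\mu_u(z))\,dz},\qquad y_i(u)=\epsilon\beta_i(u),$$
where both integrals are over $\epsilon^{-1}B_{2r_0}(K_i)$.

**Lemma 2.3.** *The map $\beta_i$ is $C^1$ on $\mathcal U_\epsilon$ and $|\beta_i(u)-z_i|\le R$. Moreover $\beta_i'(u)v=\int q_iuv$, where the vector-valued function $q_i$ depends on $u$, vanishes outside $B_{R+1}(z_i)$, and satisfies*
$$|q_i|\le C,\qquad\int q_i\,u\,\partial_ju=-e_j\quad(1\le j\le N).$$

**Proof.** By (2.8), the integrands vanish outside $B_R(z_i)$ and the denominator $\Delta_i$ is at least $|B_{r_1}|$. Hence $\beta_i$ is $C^1$ even for the $L^2$ norm, with
$$q_i(x)=\frac2{\Delta_i}\int_{B_1(x)\cap B_R(z_i)}(z-\beta_i(u))\,\psi'(\mu_u(z))\,dz.$$
The last identity follows by differentiating $\beta_i(u(\cdot-te_j))=\beta_i(u)+te_j$ at $t=0$. □

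In particular $\|y_i'(u)\|\le C\epsilon$. Fix a smooth $\vartheta:\mathbb R^N\to[0,\pi/2]$, equal to $0$ in $B_1$ and to $\pi/2$ outside $B_2$. For $u\in\mathcal U_\epsilon$ set
$$\zeta_i(x)=\cos\vartheta\big(\sqrt\epsilon\,(x-\beta_i(u))\big),\qquad P_i(u)=T(\zeta_iu)-T_{c_i}.$$
Each $P_i$ is continuous.

**Lemma 2.4.** *Let $\eta>0$ and let $\epsilon$ be small enough. If $u\in\mathcal U_\epsilon$ satisfies $V(y_i(u))\ge c_i$ and $P_i(u)=0$ for all $i$, then $I_\epsilon(u)\ge E-\eta$.*

**Proof.** Let $\zeta_0=\prod_i\sin\vartheta(\sqrt\epsilon(\cdot-\beta_i(u)))$. The supports of $\zeta_1,\dots,\zeta_k$ are disjoint, $\sum_{i=0}^k\zeta_i^2=1$, and $\zeta_0$ is supported in $D_R$. Pointwise,
$$\Big|F(u)-\sum_{i\ge1}F(\zeta_iu)\Big|\le\tfrac12\Phi(u)(\zeta_0u)^2.$$
By (2.3), (2.9) and the continuity of $V$,
$$I_\epsilon(u)\ge\sum_{i\ge1}I_\epsilon(\zeta_iu)-C\sqrt\epsilon=\sum_{i\ge1}J_{V(y_i(u))}(\zeta_iu)+o(1)\ge\sum_{i\ge1}J_{c_i}(\zeta_iu)+o(1),$$
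uniformly in $u$. Now apply Lemma 2.2(i). □

**Lemma 2.5.**

(i) *Fix $\epsilon$. Let $u_n\in\mathcal U_\epsilon$ and $I_\epsilon'(u_n)-\sum_ip_{i,n}\cdot y_i'(u_n)\to0$, with $p_{i,n}$ bounded in $\mathbb R^N$. Then $\{u_n\}$ has a convergent subsequence.*

(ii) *Let $\epsilon_n\to0$, $u_n\in\mathcal U_{\epsilon_n}$, $I'_{\epsilon_n}(u_n)\to0$ and $\limsup I_{\epsilon_n}(u_n)\le E$. Suppose that $y_i(u_n)\in B_{r_0/2}(K_i)$ and $\liminf V(y_i(u_n))\ge c_i$ for all $i$. Then $d_{\epsilon_n}(u_n)\to0$ and $V(y_i(u_n))\to c_i$.*

**Proof.** In both cases let $z_{i,n}$ be centers of $u_n$. For large $L$, take a cut-off function $\chi$ vanishing on $\bigcup_iB_L(z_{i,n})$ and equal to $1$ on $D_{2L}$, with derivatives $O(1/L)$. Test with $\chi^2u_n$. The multiplier terms vanish, and (2.3) and (2.9) give $\frac34Q_\epsilon(\chi u_n)\le C/L+o(1)$, with $\epsilon=\epsilon_n$ in case (ii). Hence
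$$\limsup_n\|u_n\|^2_{H^m(D_{2L})}\le C/L. \tag{2.10}$$

Along a subsequence, $v_n=u_n(\cdot+z_{i,n})\to W_i$ weakly and almost everywhere. We have $(-\Delta)^mv_n=f(v_n)+a_nv_n+o(1)$ in $H^{-m}$, with $a_n$ bounded in $L^\infty$. By $(f_2)$ and Vitali's theorem, $f(v_n)\to f(W_i)$ in $L_{loc}^{2_*/(2_*-1)}$. For $\varphi\in C_c^\infty$, the commutator $[(-\Delta)^m,\varphi]$ is compact from $H^m$ to $H^{-m}$. So $((-\Delta)^m+1)(\varphi v_n)$ is precompact in $H^{-m}$, and $v_n\to W_i$ in $H^m_{loc}$. In case (i) the centers are bounded, and (2.10) finishes the proof.

In case (ii) the centers move apart, and we obtain $\|u_n-\sum_iW_i(\cdot-z_{i,n})\|\to0$. We may assume $y_i(u_n)\to\bar y_i$. Then $W_i$ solves (2.4) with $\lambda=V(\bar y_i)\ge c_i$, and $W_i\ne0$ by (2.8). By (2.7),
$$E\ge\sum_iJ_{V(\bar y_i)}(W_i)\ge\sum_iE_{V(\bar y_i)}\ge E.$$
Thus $V(\bar y_i)=c_i$ and $W_i$ is a translate of an element of $S_i$. This applies to every subsequence, which proves (ii). □

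## 3. Uniform decay

In this section $u\in\mathcal U_\epsilon$ satisfies
$$I_\epsilon'(u)=\sum_ip_i\cdot y_i'(u),\qquad p_i\in\mathbb R^N,\quad|p_i|\le1. \tag{3.1}$$
By Lemma 2.3, this means
$$(-\Delta)^mu+V(\epsilon x)u=f(u)+\epsilon\sum_i(p_i\cdot q_i)u. \tag{3.2}$$
Exponential weights of Agmon type take the place of the maximum principle.

**Lemma 3.1.** *There are $C,\kappa>0$, independent of $\epsilon$ and $u$, such that*
$$\sum_{j\le2m-1}|\nabla^ju(x)|\le C\exp\big(-\kappa\min_i|x-z_i|\big).$$

**Proof.** By Lemma 2.1, $|u|_\infty\le C$. Let $\varphi$ be the convolution of $\kappa\min\{n,\min_i|x-z_i|\}$ with a fixed mollifier, where $\kappa\le1$. Then $\varphi$ is bounded and $|\nabla^j\varphi|\le C\kappa$ for $1\le j\le m$. Put $v=e^\varphi u$ and test (3.2) with $e^{\varphi}v$. The Leibniz rule and (2.9) give
$$(1-C\kappa)Q_\epsilon(v)\le Q_\epsilon(e^{-\varphi}v,e^\varphi v)\le\tfrac14Q_\epsilon(v)+C\sum_i\int_{B_{R+1}(z_i)}v^2\le\tfrac14Q_\epsilon(v)+C.$$
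For a small fixed $\kappa$ we get $|e^\varphi u|_2\le C$, uniformly in $n$. Let $n\to\infty$ and apply the pointwise bound of Lemma 2.1. □

**Lemma 3.2.** *If $K_i$ is of type (b), then $|p_i|\ge2b^2|\nabla V(y_i(u))|-o(1)$ as $\epsilon\to0$, uniformly over solutions of (3.1).*

**Proof.** The compactly supported function $v=\zeta_iu\in H^{2m}\cap C^1$ satisfies
$$(-\Delta)^mv+V(\epsilon x)v=f(v)+\epsilon(p_i\cdot q_i)u+\mathcal E,$$
where $\mathcal E=[(-\Delta)^m,\zeta_i]u+\zeta_if(u)-f(\zeta_iu)$. This error is supported where $1\le\sqrt\epsilon\,|x-\beta_i(u)|\le2$. By Lemma 3.1, $|\mathcal E|\le Ce^{-\kappa/\sqrt\epsilon}$.

Multiply by $\partial_jv$ and integrate. The terms containing $(-\Delta)^mv$ and $f(v)$ vanish. Since $v=u$ near the support of $q_i$, Lemma 2.3 gives
$$-\frac\epsilon2\int(\partial_jV)(\epsilon x)\,v^2=-\epsilon\,p_i\cdot e_j+o(\epsilon).$$
Hence $p_i=\frac12|v|_2^2\,\nabla V(y_i(u))+o(1)$. Finally, $|v|_2^2\ge4b^2$ by (2.8). □

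## 4. Existence and concentration

Fix $0<r<r_0/2$ and $0<\delta<\delta_0$. We will show that, for all small $\epsilon$,
$$I_\epsilon\text{ has at least }\ell\text{ critical points with }d_\epsilon(u)<\delta\text{ and }y_i(u)\in B_r(K_i)\text{ for all }i. \tag{4.1}$$

We first choose neighborhoods $O_i$ of $K_i$, independent of $\epsilon$. For the sets of type (a), let $O_i=B_r(K_i)$, and take $\tau_0>0$ with $V\ge c_i+\tau_0$ on $\overline{O_i}\setminus B_{r/2}(K_i)$ for each of them.

By Lemma 2.5(ii), there is $\rho>0$ with the following property. Let $\epsilon<\rho$ and $u\in\mathcal U_\epsilon$, with $I_\epsilon(u)\le E+\rho$, and with $y_i(u)\in B_{r_0/2}(K_i)$ and $V(y_i(u))\ge c_i-\rho$ for all $i$. Then
$$\|I_\epsilon'(u)\|\le2\rho\quad\Longrightarrow\quad d_\epsilon(u)<\delta/2\ \text{ and }\ V(y_i(u))<c_i+\tau_0\text{ for all }i. \tag{4.2}$$

For the remaining sets, which are of type (b), choose an open $O_i$ with
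$$K_i\subset O_i\subset B_r(K_i)\cap\{V>c_i-\rho\},\qquad\nabla V\ne0\text{ on }\partial O_i.$$
Let $\Gamma_i=\{y\in\overline{O_i}:\operatorname{dist}(y,\partial O_i)\le2a\}$. Take $a\in(0,r/4)$ and $\sigma\in(0,1)$ so small that $\Gamma_i\cap K_i=\emptyset$ for all $i$, and $b^2|\nabla V|\ge\sigma$ on $\Gamma_i$ for these remaining sets.

Let $w_i:\mathbb R^N\to[0,1]$ be continuous, equal to $1$ where $\operatorname{dist}(\cdot,\partial O_i)\le a$ and to $0$ where $\operatorname{dist}(\cdot,\partial O_i)\ge2a$. Define
$$\mathcal N=\{u:d_\epsilon(u)<\delta,\ y_i(u)\in O_i\text{ for all }i\},$$
$$s(u)=\min\Big\{\Big\|I_\epsilon'(u)-\sum_ip_i\cdot y_i'(u)\Big\|:\ |p_i|\le\sigma w_i(y_i(u))\Big\}.$$
The slope $s$ is continuous on $\mathcal U_\epsilon\supset\overline{\mathcal N}$.

**Lemma 4.1.** *Let $\epsilon$ be small, $u\in\overline{\mathcal N}$ and $I_\epsilon(u)\le E+\rho$.*

(i) *If $d_\epsilon(u)\ge\delta/2$, then $s(u)\ge\rho$.*

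(ii) *If $s(u)=0$, then $u\in\mathcal N$ and $I_\epsilon'(u)=0$.*

**Proof.** Since $s(u)\ge\|I_\epsilon'(u)\|-C\epsilon$, (i) follows from (4.2).

If $s(u)=0$, then (3.1) holds with $|p_i|\le\sigma w_i(y_i(u))$, and $\|I_\epsilon'(u)\|\le C\epsilon$. By (4.2), $d_\epsilon(u)<\delta/2$, and $y_i(u)\notin\Gamma_i$ for the sets of type (a). For the other sets, $y_i(u)\in\Gamma_i$ would give $\sigma\ge2\sigma-o(1)$ by Lemma 3.2. So, for every $i$, $y_i(u)\in O_i\setminus\Gamma_i$ and therefore $p_i=0$. □

Let $\tilde O_i=\{y\in O_i:\operatorname{dist}(y,\partial O_i)>a\}$, an open neighborhood of $K_i$. For
$$0<3\eta<\min\{\rho,\ \rho\delta/4,\ \sigma a\}, \tag{4.3}$$
put
$$\mathcal L=\{u\in\mathcal N:I_\epsilon(u)<E-\eta\},$$
$$\tilde{\mathcal N}=\{u:d_\epsilon(u)<\delta/2,\ I_\epsilon(u)<E+\eta,\ y_i(u)\in\tilde O_i\text{ for all }i\}.$$

**Lemma 4.2.** *Let $\epsilon$ be small and suppose that $I_\epsilon$ has fewer than $\ell$ critical points in $\mathcal N$. Let $\xi\in H^*(\mathcal N,\mathcal L)$, and let $\omega_1,\dots,\omega_{\ell-1}\in H^*(\mathcal N)$ have positive degree. Then $\xi\smile\omega_1\smile\dots\smile\omega_{\ell-1}$ restricts to zero on $(\tilde{\mathcal N},\tilde{\mathcal N}\cap\mathcal L)$.*

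**Proof.** *The vector field.* Identify $H$ with its dual. If $s(u)>0$, let $g$ be the element of least norm of the compact convex set in the definition of $s(u)$. Every element $g'$ of that set satisfies $\langle g',g\rangle\ge\|g\|^2$. So $X=-g/\|g\|$ satisfies
$$I_\epsilon'(u)X+\sigma\sum_iw_i(y_i(u))\,|y_i'(u)X|\le-s(u).$$
The left side is continuous in $u$ and convex in $X$. A partition of unity therefore gives a locally Lipschitz field $X$ on $\mathcal N\cap\{s>0\}$, with $\|X\|\le1$, which satisfies this inequality with $-s(u)/2$ on the right.

Let $u_1,\dots,u_n$ be the critical points in $\mathcal N$, where $0\le n<\ell$. Choose $\varrho$ so that the balls $B(u_j,2\varrho)$ are disjoint and contained in $\mathcal N$. By Lemmas 2.5(i) and 4.1(ii), $s$ has a positive lower bound on $\mathcal N\cap\{I_\epsilon\le E+\eta\}$ outside any neighborhood of $\{u_1,\dots,u_n\}$. Let $s_0$ be such a bound outside $\bigcup_jB(u_j,\varrho)$. Choose $\varrho'<\varrho$ so that $I_\epsilon$ oscillates by less than $s_0\varrho/2$ on each $\mathcal B_j=B(u_j,\varrho')$.

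Take a locally Lipschitz $\chi:H\to[0,1]$ which vanishes on $\{I_\epsilon\le E-2\eta\}$ and near each $u_j$, and equals $1$ on $\{I_\epsilon\ge E-\eta\}\setminus\bigcup_j\mathcal B_j$. Then $\chi X$ is locally Lipschitz on $\mathcal N\cap\{I_\epsilon<E+\eta\}$. Its flow $\phi$ satisfies $\|\dot\phi\|\le\chi(\phi)$ and
$$-\frac d{dt}I_\epsilon(\phi)\ge\frac12\chi(\phi)s(\phi)+\sigma\sum_iw_i(y_i(\phi))\Big|\frac d{dt}y_i(\phi)\Big|. \tag{4.4}$$

*The trajectories.* A trajectory starting in $\tilde{\mathcal N}$ loses at most $3\eta$ of energy. By (4.4) and Lemma 4.1(i), reaching $d_\epsilon=\delta$ would cost at least $\rho\delta/4$. Reaching $y_i\in\partial O_i$ would cost at least $\sigma a$. By (4.3) and the bound on the speed, the trajectory exists for all $t\ge0$ and stays in $\mathcal N$.

It must enter $\mathcal L$ or some $\mathcal B_j$, since otherwise its energy would decrease at a fixed positive rate. Between two visits to $\mathcal B_j$ it stays in $B(u_j,2\varrho)$, since leaving that ball costs at least $s_0\varrho/2$.

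*The covering.* Let $\mathcal A_0$ be the set of points of $\tilde{\mathcal N}$ whose trajectory meets $\mathcal L$, and $\mathcal A_j$ the set of those whose trajectory meets $\mathcal B_j$. These open sets cover $\tilde{\mathcal N}$. Patching locally constant visiting times by a partition of unity, we obtain continuous functions $t_j:\mathcal A_j\to[0,\infty)$ with
$$\phi(t_0(u),u)\in\mathcal L,\qquad\phi(t_j(u),u)\in B(u_j,2\varrho)\quad(j\ge1).$$
As $\mathcal L$ is preserved along these trajectories, $\xi$ vanishes on $(\mathcal A_0,\tilde{\mathcal N}\cap\mathcal L)$. For $j\geq1$, $\mathcal A_j$ is contractible in $\mathcal N$, so $\omega_j$ vanishes on it. Thus the restrictions of $\xi$ and $\omega_j$ lift to $H^*(\tilde{\mathcal N},\mathcal A_0)$ and $H^*(\tilde{\mathcal N},\mathcal A_j)$. The product of the lifts lies in $H^*(\tilde{\mathcal N},\bigcup_{j=0}^n\mathcal A_j)=0$. □

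**Lemma 4.3.** *There is $\eta$ satisfying (4.3) such that, for all small $\epsilon$, some product as in Lemma 4.2 has nonzero restriction to $(\tilde{\mathcal N},\tilde{\mathcal N}\cap\mathcal L)$.*

**Proof.** Take essential classes
$$\xi_i=\alpha_i\smile\omega_{i,1}\smile\dots\smile\omega_{i,\ell(K_i)-1}\in H^*(\Lambda_i,\Lambda_i^{c_i}).$$
Let $\tau>0$ be the least of the numbers given by the definition of an essential class for the neighborhoods $\tilde O_i$.

Fix $U_i\in S_i$ and write $U_{i,t}=U_i(\cdot/t)$. Choose $\Theta=[t_-,t_+]$, with $0<t_-<1<t_+$, so that $\|U_{i,t}-U_i\|<\delta/(2k)$ on $\Theta$. Let $0<M_-\le\frac12|U_{i,t}|_2^2\le M_+$ there. By Lemma 2.2(ii), we can choose $\eta$ satisfying (4.3) and
$$3\eta<\tau M_-,\qquad3\eta<E_{c_i}-J_{c_i}(U_{i,t_\pm})\quad\text{for all }i.$$

Put $\eta'=\eta/(2kM_+)$. Since the coefficients form a field, there are relative cycles $\Sigma_i$ of $(\tilde O_i^{\,c_i+\eta'},\tilde O_i^{\,c_i-\tau})$ with $\langle\xi_i,\Sigma_i\rangle\ne0$. Let $C_i$ and $C_i^-$ be the compact supports of $\Sigma_i$ and $\partial\Sigma_i$. None of these choices depends on $\epsilon$. With the usual product of pairs, define
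$$(A,A^-)=\prod_i(C_i,C_i^-)\times(\Theta,\partial\Theta)^k,\qquad\gamma(x,t)=\sum_iU_{i,t_i}(\cdot-x_i/\epsilon).$$
Then $d_\epsilon(\gamma)<\delta/2$. By Lemma 2.3 and (2.7), uniformly on $A$,
$$y_i(\gamma)=x_i+o(1),\qquad P_i(\gamma)=(t_i^{N-2m}-1)T_{c_i}+o(1), \tag{4.5}$$
$$I_\epsilon(\gamma)=\sum_i\Big(J_{c_i}(U_{i,t_i})+\tfrac12\big(V(x_i)-c_i\big)|U_{i,t_i}|_2^2\Big)+o(1).$$
The last sum is at most $E+\eta/2$ on $A$ and at most $E-5\eta/2$ on $A^-$. So, for small $\epsilon$, $\gamma$ maps $(A,A^-)$ into $(\tilde{\mathcal N},\tilde{\mathcal N}\cap\mathcal L)$.

By Lemma 2.4, $\Pi=(y_1,\dots,y_k,P_1,\dots,P_k)$ is a map of pairs
$$\Pi:(\mathcal N,\mathcal L)\to\prod_i(\Lambda_i,\Lambda_i^{c_i})\times(\mathbb R,\mathbb R\setminus\{0\})^k.$$
By (4.5) and compactness, $\Pi\circ\gamma$ is linearly homotopic, as a map of pairs, to $(x,t)\mapsto(x,t_1-1,\dots,t_k-1)$.

Let $\iota$ be the standard generator of $H^k(\mathbb R^k,\mathbb R^k\setminus\{0\})$. Take $\xi=\Pi^*(\alpha_1\times\dots\times\alpha_k\times\iota)$ and the $\ell-1$ classes $y_i^*\omega_{i,j}$. Their product is $\pm\Pi^*(\xi_1\times\dots\times\xi_k\times\iota)$. Its value on $\gamma_*(\Sigma_1\times\dots\times\Sigma_k\times[\Theta^k])$ is $\pm\prod_i\langle\xi_i,\Sigma_i\rangle\ne0$. □

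**Proof of Theorem 1.1.** Lemmas 4.2 and 4.3 prove (4.1). Let $r$ and $\delta$ tend to zero slowly enough with $\epsilon$. For every small $\epsilon$ we get $\ell$ distinct solutions of (2.1), and any one of them, $v_\epsilon$, satisfies
$$\Big\|v_\epsilon-\sum_iU_i^\epsilon(\cdot-z_i^\epsilon)\Big\|\to0,\qquad U_i^\epsilon\in S_i,\qquad\operatorname{dist}(\epsilon z_i^\epsilon,K_i)\to0.$$
Then $u_\epsilon=v_\epsilon(\cdot/\epsilon)$ solves (1.3). By (2.8), the supremum of $|v_\epsilon|$ on $B_1(z_i^\epsilon)$ is bounded away from zero. Lemma 3.1, with $p_i=0$, therefore gives $|x^i_\epsilon/\epsilon-z_i^\epsilon|\le C$. This yields (i) and, by Lemma 3.1 again, (ii). Statement (iii) follows from the compactness of the $S_i$. □

## 5. Critical sets of the potential

**Proof of Proposition 1.2.** (i) Take $\Lambda=\Omega$, so that $\Lambda^c=\emptyset$. The Čech cohomology of $K$ is the direct limit of the cohomology of its open neighborhoods, and each $O^{c+\eta}$ is such a neighborhood. After shrinking $\Lambda$, a nonzero product on $K$ therefore extends to an essential product with $\alpha=1$.

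(ii) Here $O^{c+\eta}=O$ and $O^c=O\setminus K$. By excision, a nonzero class of $H^*(\Lambda,\Lambda\setminus K)$ is nonzero on some relative cycle of $(O,O\setminus K)$. The boundary of this cycle has compact support, so it lies in some $O^{c-\tau}$. Thus every nonzero class is essential.

For $x\in K$ and a ball $B\supset K$, the isomorphism $H^N(\mathbb R^N,\mathbb R^N\setminus\{x\})\to H^N(\mathbb R^N,\mathbb R^N\setminus B)$ factors through $H^N(\mathbb R^N,\mathbb R^N\setminus K)$. So a nonzero class exists. If $K$ is a submanifold, take a tubular neighborhood for $\Lambda$ and the Thom class for $\alpha$, and use the Thom isomorphism.

(iii) Let $x_0=0$ and let $\Lambda$ be a small ball, so that $\Lambda^c\cap Y_+=\emptyset$. Let $\alpha$ be the restriction of the generator of $H^{\dim Y_-}(\mathbb R^N,\mathbb R^N\setminus Y_+)$. Given $O$, take a small closed disc $D\subset O\cap Y_-$ centered at $0$. Then $\alpha$ is nonzero on $(D,\partial D)$. This pair lies in $(O^{c+\eta},O^{c-\tau})$ for some $\tau$ and all $\eta$.

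(iv) We use two facts from Conley index theory [18,23] for the flow of $-\nabla V$.

- The invariant set of an isolating neighborhood has, inside that neighborhood, a compact isolating block $W$ with closed exit set $W^-\subset\partial W$. The flow stopped on $W^-$ is a continuous semiflow $\varphi$ on $W$.
- The Euler characteristic of $H_*(W,W^-)$ equals the degree of $\nabla V$ on the isolating neighborhood.

Choose $\rho,\sigma>0$ with $|\nabla V|\ge\sigma$ within distance $\rho$ of $\partial\Omega$. By Sard's theorem and additivity of the degree, there are regular values $a<a'<a+\sigma\rho$ such that $\nabla V$ has nonzero degree on $\Omega'=\Omega\cap\{a<V<a'\}$. The limit sets of a complete orbit in $\overline{\Omega'}$ consist of critical points, so $a<V<a'$ along it. The orbit cannot touch $\partial\Omega$, since $V$ would then drop by at least $\sigma\rho$. Hence $\overline{\Omega'}$ is isolating, and we obtain a block $W\subset\Omega'$ and a class $0\ne z\in H_*(W,W^-)$. Define
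$$c=\inf\{t:z\text{ has a representative in }W^-\cup W^t\},\qquad K=\{y\in W:\nabla V(y)=0,\ V(y)=c\}.$$
Then $c$ is finite and $K$ is a compact subset of $\Lambda=\operatorname{int}W$.

The image of $z$ in $H_*(W,W^-\cup W^c)$ is nonzero. Otherwise $z$ would have a representative in $W^-\cup W^c$. The points of its support with exit time at least $1$ form a compact subset of $W^c$. So $\varphi(1,\cdot)$ would carry the representative into $W^-\cup W^t$ for some $t<c$, a contradiction. Choose $\alpha\in H^*(W,W^-\cup W^c)$ with $\langle\alpha,z\rangle=1$.

Let $K\subset O'\Subset O\subset\Lambda$ be open sets. The standard deformation argument gives $\tau,t>0$ with
$$\varphi(t,W^{c+\tau})\subset W^-\cup W^{c-\tau}\cup O'.$$
For $0<\eta\le\tau$, apply $\varphi(t,\cdot)$ to a representative of $z$ in $W^-\cup W^{c+\eta}$, and subdivide it according to the cover $\{O,\mathbb R^N\setminus\overline{O'}\}$. We obtain a representative $z_1+z_2$, with $z_1$ in $O^{c+\eta}$ and $z_2$ in $W^-\cup W^{c-\tau}$. Then $\partial z_1$ lies in $O^{c-\tau}$ and $\langle\alpha,z_1\rangle=1$. Thus $K\ne\emptyset$, since otherwise we could take $O=\emptyset$, and the restriction of $\alpha$ to $(\Lambda,\Lambda^c)$ is essential.

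Finally, fix a small $r$ and take regular values $c'<c<c''$ close enough to $c$. Then $B_r(K)\cap\{c'<V<c''\}$ has no critical point on its boundary. So $K$ satisfies (b). □
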